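\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\title[The length of optimal LRC codes]{The length of optimal locally recoverable codes of minimum distance $2\delta+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A code has locality $(r,\delta)$ if each coordinate lies in a set of at most $r+\delta-1$ coordinates within which any $\delta-1$ erasures can be repaired. We determine the exponent of the largest length of an optimal linear code over a prime field $\F_q$ with fixed locality $(r,\delta)$, $r,\delta\ge2$, and minimum distance $2\delta+2$. This length is $q^{3/2-o(1)}$ if $r\le3$, bounded if $4\le r\le\delta+2$, and $q^{\delta+1-2^{-\delta}-o(1)}$ if $r\ge\delta+3$. In the last case the known bounds were $\Omega(q^\delta)$ and $O(q^{\delta+1})$, and we improve both by a power of $q$ over all large finite fields. In particular, optimal codes of distance $6$ can have superquadratic length.
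\end{abstract}

\maketitle

\section*{Introduction}

A distributed storage system should be able to rebuild a failed node after reading only a few other nodes. Locally recoverable (LRC) codes were introduced for this purpose in \cite{GHSY}, and the locality $(r,\delta)$ of \cite{PKLK} extends the idea to $\delta-1$ simultaneous failures. The parameters $[n,k,d]$ of such a code obey the Singleton-like bound (\ref{sing}), and the code is \emph{optimal} if equality holds. Small alphabets are cheaper to use, so one asks how long an optimal code over $\F_q$ can be.

Galindo, Hernando and Munuera \cite{GHM} obtained codes with locality $(r,q-r)$ and length greater than $q$ from $J$-affine variety codes. Their Theorem 2.15 gives length $2(q-1)$ and Singleton defect at most $\lfloor r/2\rfloor-1$, and the optimal codes in their tables have length at most $5(q-1)$. Later evaluation codes are longer \cite{GHMC}, and Kummer curves give quadratic length when $\delta$ is of the order of $q$ \cite{MQW}.

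For fixed $r,\delta,d$ with $r>d-\delta$, the best results known to us are as follows. The length is unbounded when $d\le2\delta$ \cite{FF,WY}. Its largest order is $q^\delta$ when $d=2\delta+1$ \cite{CMST}. The first open case is $d=2\delta+2$, where the constructions give $\Omega(q^\delta)$ \cite{CMST,KWG} and the upper bounds are $O(q^{\delta+1})$ \cite{CMST,CFC}. For $\delta=2$ this is the gap between $q^2$ and $q^3$ at distance $6$ left by Guruswami, Xing and Yuan \cite{GXY}. Small $r$ has been studied separately at distance $2\delta+2$. The bound $O(q^{3/2})$ is known for $r=2$ \cite{CFC} and for $(r,\delta)=(3,2)$ \cite{FTF}. For the latter pair, Ihringer and Zhou \cite{IZ} reached exponents between $1.1167$ and $1.25$, depending on the field.

In this article we close these gaps over prime fields and narrow them over all fields. Put $\nu=1$ if $r\in\{2,3\}$ and $\nu=\delta$ if $r\ge\delta+3$. Theorems \ref{upper} and \ref{main} show that the largest length $N_q(r,\delta)$ of an optimal code of distance $2\delta+2$ satisfies
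\[
N_q(r,\delta)=q^{\nu+1-2^{-\nu}-o(1)}\qquad\text{for primes } q,
\]
and
\[
q^{\nu+\frac12(1-2^{-\nu})-o(1)}\le N_q(r,\delta)=O\big(q^{\nu+1-2^{-\nu}}\big)\qquad\text{for all prime powers } q.
\]
For $4\le r\le\delta+2$ the length is bounded. We assume neither that the recovery sets are disjoint nor that $r+\delta-1$ divides $n$. Our codes are duals of affine variety codes, with the grid of \cite{GHM} replaced by an arithmetically defined set of points.

The problem is related to induced matchings of points and lines, and we borrow several ideas from that subject. Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} built large matchings from the integers. Pohoata \cite{Poh} used the trace form of a totally real field to reach the exponent $3/2$ in the plane. The exponent $m-2^{1-m}$ in dimension $m$ is not ours either. We remember it, with a claim of sharpness over prime fields, from an unrefereed online announcement on Nikodym sets, which we associate with S.~Zhang but cannot cite precisely. The proof of Proposition \ref{match} follows its plan as we remember it, and the use of several scales in Subsection \ref{nf} is presumably there too. We therefore claim nothing new about matchings, and we prove all that we need about them.

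The contribution here is the result on codes. A matching attaches one point and one line to each index. A code attaches a whole configuration of points and lines to each recovery set, and all incidences between different configurations must be avoided at once. The closest earlier work on this is the planar construction of \cite{IZ}. We show that, over prime fields, the stronger requirement costs nothing in the exponent.

Section \ref{s1} contains the definitions and the upper bound. Section \ref{s2} contains the constructions, from number fields in Subsection \ref{nf} and from function fields in Subsection \ref{ff}. Subsection \ref{gr} is a short complement on the locality $(r,q-r)$ of \cite{GHM}. Section \ref{s3} lists some parameters.

\section{LRC codes}\label{s1}

All codes are linear over $\F_q$, where $q=p^s$ and $p$ is prime. Throughout, $r,\delta\ge2$ and $b:=r+\delta-1$. We write $\C[R]$ for the projection of a code $\C$ on a set $R$ of coordinates. The set $R$ is a \emph{recovery set} if $\#R\le b$ and every nonzero word of $\C[R]$ has weight at least $\delta$. The code has \emph{locality $(r,\delta)$} if its recovery sets cover all coordinates. In that case, by \cite{PKLK},
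\begin{equation}\label{sing}
d\le n-k+1-\left(\left\lceil \frac kr\right\rceil-1\right)(\delta-1).
\end{equation}
We call $\C$ \emph{optimal} if equality holds. Such a code is $(\delta-1)$-optimal in the terminology of \cite{GHM}. Let $N_q(r,\delta)$ be the supremum of the lengths of optimal codes with locality $(r,\delta)$ and $d=2\delta+2$, or $0$ if there are none. The integer $\nu$ is as in the introduction.

\subsection{Recovery sets of optimal codes}

We first show that almost all of an optimal code splits into disjoint MDS blocks. Related statements, under further hypotheses, appear in \cite{GXY,CMST}.

\begin{lem}\label{blocks}
Let $\C$ be an optimal $[n,k,d]$ code with locality $(r,\delta)$. There are integers $h\ge0$ and $w\ge n/b-(b+1)(r+1)d$, disjoint sets of coordinates $R_1,\dots,R_w$, and linear maps $\phi_i:\C[R_i]\to\F_q^h$ such that:
\begin{enumerate}
\item each $\C[R_i]$ is a $[b,r,\delta]$ MDS code;
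\item the vector equal to $c_i\in\C[R_i]$ on each $R_i$, and to zero elsewhere, lies in $\C$ if and only if $\sum_i\phi_i(c_i)=0$;
\item $h\le d-\delta$, and if $h\ge r$ then $h\le d-2\delta+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose recovery sets $S_1,\dots,S_z$ covering all coordinates, so that $S_i$ has $n_i\ge1$ coordinates outside the preceding sets. Let $D_i$ be spanned by the words of $\C^\perp$ supported in one of $S_1,\dots,S_i$, with $D_0=0$, and put $g_i=\dim D_i-\dim D_{i-1}$. The dual of $\C[S_i]$ projects onto any set of at most $\delta-1$ coordinates. Hence $g_i\ge\min\{n_i,\delta-1\}$.

Set $h=n-k-\dim D_z$, $u=\lceil k/r\rceil$ and $I=\{i:n_i\ge\delta\}$. Then
\begin{equation}\label{c1}
k+h=\sum_{i=1}^z(n_i-g_i)\le r\,\#I-\sum_{i\in I}(b-n_i),
\end{equation}
so $\#I\ge u$. Optimality means $n-k=d-\delta+u(\delta-1)$, that is,
\begin{equation}\label{c2}
d-\delta=h+(\#I-u)(\delta-1)+\sum_{i\in I}(g_i-\delta+1)+\sum_{i\notin I}g_i.
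\end{equation}
All terms on the right are nonnegative, so $h\le d-\delta$. If $h\ge r$, then (\ref{c1}) gives $\#I\ge u+1$, and (\ref{c2}) gives $h\le d-2\delta+1$.

Call $S_i$ regular if $n_i=b$ and $g_i=\delta-1$. By (\ref{c2}), at most $d$ indices have $i\notin I$ or $g_i>\delta-1$. By (\ref{c1}) and (\ref{c2}), at most $r\,\#I-k\le r(\#I-u+1)\le rd$ indices in $I$ have $n_i<b$. So at most $(r+1)d$ sets are irregular. The regular sets are pairwise disjoint, so at most $b(r+1)d$ of them meet an irregular one. Let $R_1,\dots,R_w$ be the other regular sets. The bound on $w$ follows from $z\ge n/b$.

Each $R_i$ is disjoint from all the other chosen sets. Thus $\dim\C[R_i]^\perp=\delta-1$, which proves the first statement. For the same reason, a word of $\C[R_i]$ extended by zeros lies in $D_z^\perp$. Let $\phi_i$ send it to its class in $D_z^\perp/\C\cong\F_q^h$. This gives the second statement.
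\end{proof}

\subsection{Induced matchings}

An \emph{induced matching} in an affine or projective space is a family of pairs $(x_i,\ell_i)$ of points and lines such that $x_i\in\ell_j$ if and only if $i=j$. We bound its size by the polynomial method with multiplicities \cite{DKSS}, applied on subvarieties.

Let $Z\subseteq\mathbb A^m$ be an irreducible variety over $\overline{\F}_q$, of dimension $l\ge1$ and degree $\Delta$, with coordinate ring $\mathfrak R$. Let $\mathfrak R_{\le u}$ be the image in $\mathfrak R$ of the polynomials of degree at most $u$, and put $H(u)=\dim\mathfrak R_{\le u}$. Chardin's bound \cite{Cha}, applied to the projective closure of $Z$, says that
\begin{equation}\label{chardin}
H(u)\le\Delta\binom{u+l}{l}\qquad(u\ge1).
\end{equation}
For $x\in Z$, let $\mathfrak m_x\subset\mathfrak R$ be its maximal ideal.

\begin{lem}\label{hilb}
For all positive integers $u$ and $e$:
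\begin{enumerate}
\item $(u+m)\big(H(u)-H(u-1)\big)\le mH(u)$;
\item $\dim\mathfrak R/\mathfrak m_x^e\ge e^l/l!$ for every $x\in Z$;
\item $\mathfrak R_{\le q(e+m)}$ maps onto $\bigoplus_{x\in Z\cap\F_q^m}\mathfrak R/\mathfrak m_x^e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a graded monomial order. The standard monomials for the ideal of $Z$ are closed under taking divisors, and $H(u)$ of them have degree at most $u$. The left side counts the triples $(X^{\boldsymbol a},i,c)$ with $X^{\boldsymbol a}$ standard of degree $u$, $1\le i\le m$ and $0\le c\le a_i$. Such a triple is determined by the pair $(X^{\boldsymbol a}/X_i^c,i)$, and there are at most $mH(u)$ pairs.

(2) The associated graded ring at $x$ has Krull dimension $l$. By Noether normalization it contains $l$ algebraically independent elements of degree one. There are $\binom{e+l-1}{l}\ge e^l/l!$ monomials of degree less than $e$ in them.

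(3) By the Chinese remainder theorem, $\mathfrak R$ maps onto the direct sum. Every polynomial is a linear combination of products $X^{\boldsymbol a}\prod_i(X_i^q-X_i)^{c_i}$ with all $a_i<q$. Those with $\sum c_i\ge e$ map to zero, and the others have degree at most $q(e+m)$.
\end{proof}

\begin{pro}\label{match}
An induced matching in $\mathbb P^m(\F_q)$ has $O_m(q^{m-2^{1-m}})$ pairs.
\end{pro}

\begin{proof}
One of the standard affine charts contains a fraction at least $1/(m+1)$ of the points, so we may work in $\F_q^m$. Put $C=2m(m+2)(2m+1)^m$. We prove by induction on $l$ that, if $Z$ contains the $L$ lines of an induced matching (as lines over $\overline\F_q$), then
\[
L\le 2^{l}C\Delta\, q^{l-2^{1-l}}.
\]
The case $Z=\mathbb A^m$ gives the proposition. For $l=1$ we have $L\le1$.

Let $l\ge2$ and $e=\lceil q^{2^{1-l}}\rceil\le q$. We may assume $L>C\Delta q^l/e$, since otherwise we are done. Put $u_1=q(e+m)$ and $u_0=e(q-1)-1$. Then $u_1-u_0\le(m+2)q$, $u_0+1\ge eq/2$ and $u_1+l\le(2m+1)eq$. By Lemma \ref{hilb}(1) and (\ref{chardin}),
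\[
H(u_1)-H(u_0)\le\frac{m(u_1-u_0)}{u_0+1}H(u_1)\le\frac{C\Delta q^l}{e}\cdot\frac{e^l}{l!}<L\,\frac{e^l}{l!}.
\]
Consider the elements of $\mathfrak R_{\le u_1}$ that lie in $\mathfrak m_x^e$ for every $x\in Z\cap\F_q^m$ other than $x_1,\dots,x_L$. By parts (2) and (3) of Lemma \ref{hilb}, they form a space of dimension at least $Le^l/l!$. This space therefore contains a nonzero element of $\mathfrak R_{\le u_0}$. Represent it by a polynomial $F$ of degree at most $u_0$.

The restriction of $F$ to $\ell_i$ vanishes to order at least $e$ at the $q-1$ rational points other than $x_i$. As $u_0<e(q-1)$, it vanishes identically. Hence each $\ell_i$ lies in a component of $Z\cap\{F=0\}$. Since $F$ is nonzero on $Z$, these components have dimension $l-1$, and by B\'ezout's inequality their degrees add up to at most $\Delta eq$. Applying the induction hypothesis to each component gives
\[
L\le2^{l-1}C\Delta\,e\,q^{l-2^{2-l}}\le2^lC\Delta\,q^{l-2^{1-l}}.\qedhere
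\]
\end{proof}

\subsection{An upper bound on the length}

\begin{teo}\label{upper}
If $4\le r\le\delta+2$, then $N_q(r,\delta)=O_{r,\delta}(1)$. If $r\in\{2,3\}$ or $r\ge\delta+3$, then $N_q(r,\delta)=O_{r,\delta}(q^{\nu+1-2^{-\nu}})$.
\end{teo}

\begin{proof}
Apply Lemma \ref{blocks} with $d=2\delta+2$. It suffices to bound $w$, so assume $w\ge1$. For $1\le j\le r$, the words of $\C[R_i]$ supported in $\delta-1+j$ given positions form a space of dimension $j$.

Suppose $h<r$. Taking $j=h+1$, we find a nonzero word in $\ker\phi_1$ of weight at most $h+\delta$. So $d\le h+\delta$, whence $h=\delta+2$ and $r\ge\delta+3$. If instead $h\ge r$, then $r\le h\le3$. Thus $4\le r\le\delta+2$ is impossible, and in the other cases $h\le\nu+2$.

For each $i$, take the two-dimensional subcode $L_i\subseteq\C[R_i]$ supported in some $\delta+1$ positions, and a word $c_i\in L_i$ of weight $\delta$. The code $\C$ has no nonzero word of weight at most $2\delta+1$. Hence $\phi_i$ is injective on $L_i$, and $\phi_i(c_i)\notin\phi_j(L_j)$ for $j\ne i$. We obtain an induced matching of size $w$ in $\mathbb P^{h-1}(\F_q)\subseteq\mathbb P^{\nu+1}(\F_q)$. Proposition \ref{match} with $m=\nu+1$ finishes the proof.
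\end{proof}

\section{Affine variety codes giving long optimal LRC codes}\label{s2}

Let $A\subseteq\F_q$ have $b$ elements. Our local code is the $[b,r,\delta]$ MDS code
\[
\mathcal L=\Big\{c\in\F_q^A:\ \sum_{a\in A}c_aa^i=0\ \text{ for }0\le i\le\delta-2\Big\}.
\]
For $c\in\mathcal L$ and $i\ge0$, put $\mu_i(c)=\sum_a c_aa^{\delta-1+i}$. By Vandermonde's determinant,
\begin{equation}\label{vdm}
c\ne0\ \text{ and }\ \mu_0(c)=\dots=\mu_{h-1}(c)=0\quad\Longrightarrow\quad\operatorname{wt}(c)\ge h+\delta.
\end{equation}
In the first three subsections we assume $r\in\{2,3\}$ or $r\ge\delta+3$.

\subsection{Codes from separated families}

For a point $P=(t,v_1,\dots,v_\nu,y_1,\dots,y_\nu)$ of $\F_q^{2\nu+1}$, define $\phi_P:\mathcal L\to\F_q^{\nu+2}$ by
\[
\phi_P=\big(\mu_0,\ \ \mu_1+t\mu_0,\ \ (\mu_{j+1}+v_j\mu_1+y_j\mu_0)_{1\le j\le\nu}\big).
\]
A family $\mathcal P=(P_1,\dots,P_w)$ of such points gives the code
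\[
\C_{\mathcal P}=\Big\{(c_1,\dots,c_w)\in\mathcal L^w:\ \sum_{i}\phi_{P_i}(c_i)=0\Big\}.
\]
It has locality $(r,\delta)$. When the $P_i$ are distinct, its dual is an affine variety code on the points $(P_i,a)$, $a\in A$.

For $B\subseteq A$, let $\eta_i(B)$ be the complete homogeneous symmetric polynomial of degree $i$ in the elements of $B$, with $\eta_0=1$ and $\eta_i=0$ for $i<0$. A \emph{pattern} is a triple $(B,B',E)$ of subsets of $A$ with $\#B=\#B'=\delta$, $\#E=\delta+1$ and $B\subset E$. Its \emph{constants} are, for $1\le j\le\nu$,
\begin{equation}\label{const}
\alpha_j=\eta_j(E),\quad\beta=\eta_1(B'),\quad
\gamma_j=\eta_{j+1}(B)-\eta_{j+1}(B')+\alpha_j\big(\beta-\eta_1(B)\big).
\end{equation}
They are polynomials in the elements of $A$, with integer coefficients and degree at most $\nu+1$.

\begin{de}
Let $P,P'\in\F_q^{2\nu+1}$ and $\tau=t'-t$. We say that $P$ \emph{collides} with $P'$ if, for some pattern,
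\begin{equation}\label{coll}
y_j'-y_j-v_j\tau=\alpha_j\tau-\beta(v_j'-v_j)+\gamma_j\qquad(1\le j\le\nu).
\end{equation}
The family $\mathcal P$ is \emph{separated} if $P_i$ never collides with $P_{i'}$ for $i\ne i'$.
\end{de}

\begin{pro}\label{crit}
If $\mathcal P$ is separated and $w\ge3$, then $\C_{\mathcal P}$ is an optimal code with parameters $[wb,\,wr-\nu-2,\,2\delta+2]$.
\end{pro}

\begin{proof}
For $B\subseteq A$, let $c^B$ be the vector supported on $B$ with entries $c^B_a=\prod_{a'\in B\setminus\{a\}}(a-a')^{-1}$. The divided difference identity $\sum_ac^B_aa^m=\eta_{m-\#B+1}(B)$ shows that, if $\#B\ge\delta$, then $c^B\in\mathcal L$ and $\mu_i(c^B)=\eta_{i+\delta-\#B}(B)$.

Suppose that a nonzero codeword has weight at most $2\delta+1$. Since $3\delta>2\delta+1$, it has one or two nonzero blocks. If it has only one, say $c$, then $\mu_0(c)=\dots=\mu_{\nu+1}(c)=0$, and (\ref{vdm}) gives $\operatorname{wt}(c)\ge\delta+\nu+2$. This number equals $2\delta+2$ if $r\ge\delta+3$ and exceeds $b$ if $r\le3$, a contradiction.

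So there are two nonzero blocks. One of them, at a point $P'$, has weight $\delta$, and after scaling it equals $-c^{B'}$ for some $B'$. The other one, $c$, at a point $P$, is supported in a set $E$ of size $\delta+1$. We have $\phi_P(c)=\phi_{P'}(c^{B'})$. Choose $B\subset E$ of size $\delta$. The vectors $c^B$ and $c^E$ form a basis of the words of $\mathcal L$ supported in $E$. Comparing first coordinates gives $c=c^B+\lambda c^E$. Comparing second coordinates gives $\mu_1(c)=\beta+\tau$, so $\lambda=\tau+\beta-\eta_1(B)$. The remaining coordinates read
\[
\eta_{j+1}(B)+\lambda\alpha_j+v_j(\beta+\tau)+y_j=\eta_{j+1}(B')+v_j'\beta+y_j',
\]
which is (\ref{coll}). This contradicts separation, so $d\ge2\delta+2$.

Finally, $k\ge k_0:=wr-\nu-2$. We have $\lceil k_0/r\rceil=w$ if $r\ge\delta+3$, and $\lceil k_0/r\rceil=w-1$ if $r\le3$. In both cases the right side of (\ref{sing}) equals $2\delta+2$ at $k=k_0$. It is strictly decreasing in $k$, so $k=k_0$ and $d=2\delta+2$.
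\end{proof}

We shall lift (\ref{coll}) to a ring in which the constants are small. The right side is affine in the coordinates of $P'-P$, and this allows us to handle all patterns with a single family.

\subsection{The case of large characteristic}\label{nf}

Here we use the trace form, as in \cite{Poh}, and we restrict to spheres, as in Behrend's construction \cite{Beh}.

\begin{pro}\label{nfpro}
Fix $r,\delta,s$ and $\varepsilon>0$. For every sufficiently large prime $p$ there is a separated family over $\F_q$, $q=p^s$, of size at least
\[
q^{\nu}\,p^{\lceil s/2\rceil(1-2^{-\nu})-\varepsilon}.
\]
\end{pro}

\begin{proof}
Fix $g\ge1$ such that $D=2^g>4\nu/\varepsilon$. Constants in this proof may depend on $r,\delta,s,g$, but not on $p$.

\emph{The ring.} Let $p_1,\dots,p_{2g}$ be the first $2g$ primes and let $p>p_{2g}$. For each $i\le g$, one of $p_{2i-1}$, $p_{2i}$, $p_{2i-1}p_{2i}$ is a square modulo $p$. Call it $m_i$. The field $K=\mathbb Q(\sqrt{m_1},\dots,\sqrt{m_g})$ is totally real of degree $D$, and $p$ splits completely in it. At most $3^g$ fields occur, so constants depending on $K$ can be chosen uniformly.

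Let $\mathcal O$ be the ring of integers of $K$ and $\mathfrak p$ a prime ideal with $\mathcal O/\mathfrak p=\F_p$. Write $\F_q=\F_p(\theta)$. Reduction modulo $\mathfrak p$ and $T\mapsto\theta$ define a homomorphism $\psi:\mathcal O[T]\to\F_q$. Let $\Lambda$ and $\Lambda_0$ consist of the polynomials in $\mathcal O[T]$ of degree at most $s-1$ and at most $(s-1)/2$, respectively. Their ranks over $\mathbb Z$ are $Ds$ and $D\lceil s/2\rceil$. When $q$ is prime, both are just $\mathcal O$. Put
\[
\chi(f)=(2s)!\int_0^1(\operatorname{Tr}_{K/\mathbb Q}f)(x)\,dx,\qquad\langle f,f'\rangle=\chi(ff'),
\]
where the trace acts on the coefficients. Since $K$ is totally real, this is a positive definite integral form on $\Lambda$. Its norm satisfies $\|f\|\ge1$ for $f\neq0$.

Choose $\kappa$ such that $\|ff'\|\le\kappa\|f\|\|f'\|$ for $f,f'\in\Lambda_0$, and such that all conjugates of all coefficients of any $f\in\Lambda$ have absolute value at most $\kappa\|f\|$. If $f\in\Lambda$ and $\psi(f)=0$, then the coefficients of $f$ lie in $\mathfrak p$, so their field norms are multiples of $p$. Therefore
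\begin{equation}\label{lift}
f\in\Lambda,\quad\psi(f)=0,\quad\kappa\|f\|<p^{1/D}\quad\Longrightarrow\quad f=0.
\end{equation}

\emph{The family.} Assume $p>b$ and take $A=\psi(\{1,\dots,b\})$. Formulas (\ref{const}) lift the constants of every pattern to rational integers. Let $M\ge9$ be an integer exceeding all their absolute values, and put $\kappa'=2+4\kappa+6M+M\|1\|$. Let $V$ be the largest integer such that $X:=V^{2^\nu}$ satisfies $\kappa\kappa'X<p^{1/D}$. For large $p$ we have $V\ge2$ and $X\asymp p^{1/D}$. Set $W_j=V^{2^\nu-2^j}$ for $0\le j\le\nu$, so that
\[
V^{2^{j-1}}W_j=W_{j-1},\qquad V^{2^{j-1}}W_{j-1}=X\qquad(1\le j\le\nu).
\]
Let $\Omega$ be the set of tuples $(v_1,\dots,v_\nu,y_1,\dots,y_\nu)$ with
\[
v_j\in M\Lambda_0,\quad\|v_j\|\le V^{2^{j-1}},\qquad y_j\in M\Lambda,\quad\|y_j\|\le X.
\]
For such a tuple put $t_j=\sum_{i=j}^\nu W_iv_i$ and $t_{\nu+1}=0$. Then
\begin{equation}\label{tail}
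\|t_j\|\le\sum_{i=j}^\nu W_{i-1}\le2W_{j-1}\qquad(1\le j\le\nu+1).
\end{equation}
The point attached to the tuple is $\psi(t_1,v_1,\dots,v_\nu,y_1,\dots,y_\nu)$. The \emph{type} of the tuple is the list of integers $\chi(v_j),\chi(y_j),\|t_j\|^2$, $1\le j\le\nu$.

Since $|\chi(f)|\le\|1\|\|f\|$, there are $O(X^{4\nu})=O(p^{4\nu/D})$ types. Counting lattice points in balls gives
\[
\#\Omega\gg X^{Ds\nu}\,V^{(2^\nu-1)D\lceil s/2\rceil}\gg q^\nu p^{\lceil s/2\rceil(1-2^{-\nu})}.
\]
So some type is shared by the required number of tuples. We show that their points form a separated family.

\emph{Separation.} Suppose that the points of two tuples of this type satisfy (\ref{coll}). We prove by induction on $j$ that the $j$-th equation holds in $\Lambda$, that $\gamma_j=0$, and that $v_j'=v_j$.

Assume $v_i'=v_i$ for $i<j$. Then $\tau:=t_1'-t_1=t_j'-t_j$, so $\|\tau\|\le4W_{j-1}$ and $\|v_j\tau\|\le4\kappa X$. The difference between the two sides of the $j$-th equation thus lies in $\Lambda$ and has norm at most $\kappa'X$. By (\ref{lift}) the equation holds in $\Lambda$. All its terms except $\gamma_j$ lie in $M\Lambda$. Hence $M$ divides the integer $\gamma_j$, and so $\gamma_j=0$.

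Equality of types gives $\chi(y_j'-y_j)=\chi(v_j'-v_j)=\chi(\tau)=0$. Since $\alpha_j,\beta\in\mathbb Z$, applying $\chi$ to the equation yields
\[
\langle v_j,\tau\rangle=0,
\]
whatever the pattern is. We also have $\|t_j+\tau\|=\|t_j\|$ and $t_j=W_jv_j+t_{j+1}$. Hence, by (\ref{tail}),
\[
\|\tau\|^2=-2\langle t_j,\tau\rangle=-2\langle t_{j+1},\tau\rangle\le4W_j\|\tau\|.
\]
It follows that
\[
W_j\|v_j'-v_j\|\le\|\tau\|+\|t_{j+1}'\|+\|t_{j+1}\|\le8W_j.
\]
A nonzero element of $M\Lambda_0$ has norm at least $9$, so $v_j'=v_j$. This completes the induction.

Now $\tau=0$, and the lifted equations give $y_j'=y_j$ for all $j$. The two tuples coincide.
\end{proof}

\subsection{The case of large extension degree}\label{ff}

Positivity is not available in fixed characteristic. We replace it by the norm of a quadratic extension, and we prescribe alternate digits in the manner of Ruzsa \cite{Ruz}.

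\begin{pro}\label{ffpro}
There is a constant $C=C(r,\delta)$ such that, for every prime $p$ and every $s\ge C$, there is a separated family over $\F_q$, $q=p^s$, of size at least
\[
p^{-C}q^{\nu+\frac12(1-2^{-\nu})}.
\]
\end{pro}

\begin{proof}
\emph{The ring.} Let $\pi=T^2+a_1T+a_0\in\F_p[T]$ be irreducible and put $U=1/\pi$. The substitution $T\mapsto-a_1-T$ is a nontrivial involution $x\mapsto\bar x$ of $\F_p(T)$, also when $p=2$. Its fixed field is $\F_p(U)$. For $m\ge0$ let
\[
\mathfrak S_m=\{f/\pi^m: f\in\F_p[T],\ \deg f\le2m\},
\]
a space of dimension $2m+1$. The union $\mathfrak S$ of these spaces is the ring of functions with no pole outside $\pi$.

For $0\ne x\in\mathfrak S$, let $\rho(x)\ge0$ be its pole order at $\pi$, which is the least $m$ with $x\in\mathfrak S_m$. Put $\rho(0)=-\infty$. Then
\[
\rho(xx')=\rho(x)+\rho(x'),\qquad\rho(x+x')\le\max\{\rho(x),\rho(x')\},\qquad\rho(\bar x)=\rho(x).
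\]
The elements of $\mathfrak S$ fixed by the involution form the ring $\F_p[U]$, on which $\rho$ is the degree in $U$. Write $\F_q=\F_p(\theta)$, with $s\ge3$. Then $T\mapsto\theta$ defines a homomorphism $\psi:\mathfrak S\to\F_q$, which is injective on $\mathfrak S_m$ when $2m<s$.

\emph{The family.} Put $M=(\nu+1)b$ and $e=\lfloor(s-1-2M)/2^{\nu+1}\rfloor$, and take $s$ so large that $e>M$. Then $\psi$ is injective on $\mathfrak S_{2^\nu e+M}$. Take $A=\psi(\{U,U^2,\dots,U^b\})$. Formulas (\ref{const}) lift the constants of every pattern to $\mathfrak S_M$. Set $e_j=2^{j-1}e$ and $m_j=(2^\nu-2^j)e$, so that $e_j+m_j=m_{j-1}$ and $e_j+m_{j-1}=2^\nu e$.

Consider the tuples $(z_1,\dots,z_\nu,y_1,\dots,y_\nu)$ with
\[
z_j\in U^{M+1}\mathfrak S_{e_j-M-1},\qquad y_j\in U^{M+1}\mathfrak S_{2^\nu e-M-1}.
\]
Put $v_j=\bar z_j$, $t_j=\sum_{i=j}^\nu U^{m_i}z_i$ and $t_{\nu+1}=0$, so that $\rho(t_j)\le m_{j-1}$. The point attached to the tuple is $\psi(t_1,v_1,\dots,v_\nu,y_1,\dots,y_\nu)$. Let
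\[
G_j=t_j\bar t_j-U^{m_j}(y_j+\bar y_j)\in\F_p[U].
\]
The \emph{type} of the tuple is the list of the coefficients of $U^{2(m_j+g)}$ in $G_j$, for $1\le j\le\nu$ and $1\le g\le e_j$.

There are at most $p^{(2^\nu-1)e}$ types, and the number of tuples is $p$ raised to the power $2(2^\nu-1)e+\nu2^{\nu+1}e-2\nu(2M+1)$. As $2^{\nu+1}e=s-O_{r,\delta}(1)$, some type is shared by the required number of tuples.

\emph{Separation.} Suppose that the points of two tuples of this type satisfy (\ref{coll}). Assume $z_i'=z_i$ for $i<j$. Then $\tau:=t_1'-t_1=t_j'-t_j$ has $\rho(\tau)\le m_{j-1}$. Both sides of the $j$-th equation therefore lie in $\mathfrak S_{2^\nu e+M}$, and so they are equal in $\mathfrak S$. Call their common value $F$.

Suppose $z_j'\ne z_j$, and let $g=\rho(z_j'-z_j)$. Then $M<g\le e_j$ and $\rho(\tau)=m_j+g$. The right side of (\ref{coll}) shows that $\rho(F)\le M+m_j+g$. Hence the element
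\[
x:=U^{m_j}(y_j'-y_j)-\bar t_j\tau=U^{m_j}F-\bar t_{j+1}\tau
\]
satisfies $\rho(x)\le2m_j+g+M<2(m_j+g)$. Expanding $t_j'=t_j+\tau$ gives
\[
G_j'-G_j=\tau\bar\tau-x-\bar x.
\]
This polynomial in $U$ has degree exactly $2(m_j+g)$, which contradicts the equality of types.

By induction $z_j'=z_j$ for all $j$. The lifted equations become $y_j'-y_j=\gamma_j$. Since $U^{M+1}\mathfrak S\cap\mathfrak S_M=0$, the two tuples coincide.
\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
Fix $\delta\ge2$. Let $\nu=1$ if $r\in\{2,3\}$, and $\nu=\delta$ if $r\ge\delta+3$.
\begin{enumerate}
\item As $q\to\infty$ through the primes, $N_q(r,\delta)=q^{\nu+1-2^{-\nu}-o(1)}$.
\item As $q\to\infty$ through all prime powers, $N_q(r,\delta)\ge q^{\nu+\frac12(1-2^{-\nu})-o(1)}$.
\item In any fixed characteristic, $N_q(r,\delta)=\Omega\big(q^{\nu+\frac12(1-2^{-\nu})}\big)$.
\end{enumerate}
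\end{teo}

\begin{proof}
By Proposition \ref{crit}, a separated family of size $w\ge3$ gives $N_q(r,\delta)\ge wb$. So the first statement follows from Proposition \ref{nfpro} with $s=1$ and Theorem \ref{upper}. The third follows from Proposition \ref{ffpro}.

For the second, fix $0<\varepsilon<1$ and let $C$ be as in Proposition \ref{ffpro}. If $s\ge C/\varepsilon$, that proposition applies and $p^{-C}\ge q^{-\varepsilon}$. For each of the finitely many smaller values of $s$, the prime $p$ tends to infinity with $q$. Proposition \ref{nfpro} then applies, and $p^{\lceil s/2\rceil}\ge q^{1/2}$.
\end{proof}

We have not determined the exponent over non-prime fields, where a gap remains between Theorems \ref{upper} and \ref{main}.

\subsection{The case of locality $(r,q-r)$}\label{gr}

Theorem \ref{main} keeps $(r,\delta)$ fixed, whereas the recovery sets of \cite{GHM} have $q-1$ elements. For a comparison at that locality, we record what a greedy choice of parity checks gives. The method is standard, and is used in \cite{GXY} for $\delta=2$.

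\begin{pro}\label{greedy}
Let $b\le q$, $1\le h<r$ and $2\le w\le q^{\delta-1}/4^b$. Then there is an optimal $[wb,\,wr-h,\,h+\delta]$ code over $\F_q$ with locality $(r,\delta)$.
\end{pro}

\begin{proof}
View $\mu=(\mu_0,\dots,\mu_{h-1})$ as a map $\mathcal L\to\F_{q^h}$. We choose $g_1,\dots,g_w\in\F_{q^h}^*$ in turn, so that $\sum_{i\le l}g_i\mu(c_i)=0$ has no nonzero solution in $\mathcal L^l$ of weight less than $h+\delta$.

At step $l$, such a solution would have $c_l\ne0$, hence $\mu(c_l)\ne0$ by (\ref{vdm}). It therefore determines $g_l$, and it involves $z\ge1$ earlier blocks. Its support can be chosen in at most $\binom wz2^{b(z+1)}\le q^{z(\delta-1)}/z!$ ways. The vectors of $\mathcal L^l$ supported in a given such set form a space of dimension at most
\[
h+\delta-1-(z+1)(\delta-1)=h-z(\delta-1),
\]
and proportional vectors exclude the same $g_l$. As $q\ge b\ge3$, the number of excluded values is at most $\frac{q^h-1}{q-1}\sum_{z\ge1}1/z!<q^h-1$. So $g_l$ can be chosen.

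The solutions for $l=w$ form a code with $k\ge wr-h$ and $d\ge h+\delta$. The bound (\ref{sing}) forces equality in both, and the code is optimal.
\end{proof}

Take $\delta=q-r$, $h=\lceil r/2\rceil$ and $w=2$. For $2\le r\le q-1-2q/\log_2q$ we obtain the length, dimension and locality of \cite[Theorem 2.15]{GHM}, with defect $0$ in place of the bound $\lfloor r/2\rfloor-1$. The same locality and distance are attained optimally at every length $w(q-1)$ with $2\le w\le q^{q-r-1}/4^{q-1}$.

\section{Examples}\label{s3}

\begin{exa}
Table \ref{T1} lists exponents of $q$ in bounds for $N_q(r,\delta)$. The earlier bounds are those quoted in the introduction. The last column is an upper bound for every $q$ and the exact exponent for primes. These results are asymptotic, and we make no claim about small fields.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{ccc|cc|cc}
\hline
&&&\multicolumn{2}{c|}{Earlier}&\multicolumn{2}{c}{This article}\\
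$\delta$&$d$&$r$&lower&upper&lower, all $q$&exact, prime $q$\\
\hline
2&6&$2,3$&$1.1167$ to $1.25$&$3/2$&$5/4$&$3/2$\\
2&6&$\ge5$&2&3&$19/8$&$11/4$\\
3&8&$2$&1&$3/2$&$5/4$&$3/2$\\
3&8&$\ge6$&3&4&$55/16$&$31/8$\\
4&10&$\ge7$&4&5&$143/32$&$79/16$\\
\hline
\end{tabular}
\end{center}
\caption{Exponents for the length of optimal LRC codes.}
\label{T1}
\end{table}
\end{exa}

\begin{exa}
Let $\delta=2$ and $r=5$, so that $\C_{\mathcal P}$ has parameters $[6w,5w-4,6]$. Over fields of characteristic $2$ we can take $w$ of order $q^{19/8}$. For $q=p^3$ with $p\to\infty$, Proposition \ref{nfpro} allows $w=q^{5/2-o(1)}$. Over prime fields we can take $w=q^{11/4-o(1)}$, and over every field $w=O(q^{11/4})$.
\end{exa}

\begin{exa}
Let $q=64$, $r=36$, $\delta=q-r=28$ and $h=35$. Proposition \ref{greedy} gives optimal $[63w,\,36w-35,\,63]$ codes with locality $(36,28)$ for $2\le w\le2^{36}$. Here $d>2\delta$, so these parameters lie outside the range of \cite{FF,WY}.
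\end{exa}

\end{document}
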